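# Group velocity and the sharp limiting absorption principle for matrix-valued periodic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a periodic operator on $\ell^2(\mathbb Z^d;\mathbb C^L)$ with real analytic symbol. We prove that the Agmon–Hörmander resolvent bound holds near an energy if and only if the group velocity is bounded away from zero near that energy. No assumption is made on band crossings. For generic $H$, in every dimension $d\ge3$ and for every $L$, we then determine exactly the power weights, and the Hölder exponents in $(0,1)$, for which the limiting absorption principle holds at all energies.

## 1. Introduction

Let $H$ be a translation invariant selfadjoint operator on $\ell^2(\mathbb Z^d;\mathbb C^L)$. After the Fourier transform $u\mapsto\hat u$, it is multiplication by a Hermitian matrix $\mathcal E(k)$, $k\in\mathbb T^d$. **We always assume that $\mathcal E$ is real analytic.** Let $X$ be the position operator and put
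$$R(z)=(H-z)^{-1},\qquad \mathcal R_\alpha(z)=\langle X\rangle^{-\alpha}R(z)\langle X\rangle^{-\alpha}.$$
We work in the upper half-plane $\mathbb C_+$; the lower one is handled by taking adjoints. We study the boundedness of $\mathcal R_\alpha$ and the estimate
$$\|\mathcal R_\alpha(z)-\mathcal R_\alpha(z')\|\le C|z-z'|^\beta. \tag{1}$$
This estimate implies that the norm limits $\mathcal R_\alpha(E+i0)$ exist and are $\beta$-Hölder in $E$.

### Previous results

Ballesteros, Franco Córdova and Schulz-Baldes [BFS] prove that these limits exist and are $\beta$-Hölder on all of $\mathbb R$ in two cases. In both, the bands are Morse functions away from crossings.

* If $d=3$ and all crossings are weakly tilted (type I) Weyl points, they allow $\alpha>\frac54$ and $\beta<\min\{2\alpha-\frac52,\frac12,\alpha-1\}$.
* If $d\ge3$ and there are no crossings, they allow $\alpha>\frac{d+2}4$ and $\beta<\min\{2\alpha-\frac{d+2}2,\frac{d-2}2,\alpha-1,1\}$.

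They leave open other Weyl points, the crossings that occur generically for $d>3$, higher degeneracies, and Dirac points in $d=2$. They also announce a logarithmic bound at critical values in $d=2$.

Better weights are known for a single band. For the discrete Laplacian with $d\ge3$, Tadano and Taira [TT] prove boundedness for $\alpha=1$ and Hölder continuity for $\alpha>1$; see also [KM], and [KY] for the continuum. Taira [T, Proposition 2.1] proves a uniform bound, covering $\alpha>1$, near any nondegenerate critical point of a scalar symbol. So the exponent $1$ is not new for isolated bands.

For general analytic symbols, Gérard and Nier [GN] prove a Mourre estimate outside a discrete set of energies. That set contains the energies of isolated crossings and the critical values of the energy along crossing strata. Exponential weights are treated in [G]. Threshold energies have been reached for certain first-order systems [BU] and for the discrete Maxwell operator [P].

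### New results

Let $\lambda_1\le\dots\le\lambda_L$ be the eigenvalues of $\mathcal E$. They are Lipschitz functions. Let $\Omega$ be the set where the number of distinct eigenvalues is maximal. This number is the rank of $(\operatorname{tr}\mathcal E^{i+j})_{0\le i,j<L}$, so $\Omega$ is open and has full measure. Eigenvalues do not split near a point of $\Omega$, so the $\lambda_j$ are analytic there.

Call $(k_0,E_0)$ a **slow point** if there are an index $j$ and points $k_n\in\Omega$ with
$$(k_n,\lambda_j(k_n),\nabla\lambda_j(k_n))\to(k_0,E_0,0).$$
Let $\tau$ be the set of energies of slow points. The Agmon–Hörmander space $\mathcal B$ [AH] has the norm
$$\|u\|_{\mathcal B}=\sum_{l\ge0}2^{l/2}\|1_{\{2^l\le\langle X\rangle<2^{l+1}\}}u\|.$$

**Theorem A.** *Let $d,L\ge1$. The set $\tau$ is finite, and for $E\in\mathbb R$ the following are equivalent.*

1. *$E\notin\tau$.*
2. *$R(z):\mathcal B\to\mathcal B^*$ is uniformly bounded for $z\in\mathbb C_+$ with $\operatorname{Re}z$ near $E$.*
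3. *For every $\alpha>\frac12$, $\mathcal R_\alpha(z)$ stays bounded as $z\to E$ in $\mathbb C_+$.*

*If $I$ is a compact interval disjoint from $\tau$, then (1) holds for $\operatorname{Re}z,\operatorname{Re}z'\in I$ whenever $0<\beta<1$ and $\beta\le\alpha-\frac12$.*

For example, the Dirac energy of graphene does not belong to $\tau$.

Call a slow point $(k_0,E_0)$ **quadratic** if, for every $j$ with $\lambda_j(k_0)=E_0$,
$$C^{-1}|k-k_0|\le|\nabla\lambda_j(k)|\le C|k-k_0|\qquad(k\in\Omega\text{ near }k_0).$$
Nondegenerate critical points of simple eigenvalues are quadratic. The definition also allows quadratic band touchings. Our global hypothesis is:

**(Q)** Every slow point is quadratic.

**Theorem B.** *Assume (Q). For $d\ge3$:*

* *(a) $\sup_{z\in\mathbb C_+}\|\mathcal R_\alpha(z)\|<\infty$ if and only if $\alpha\ge1$.*
* *(b) The norm limit $\mathcal R_\alpha(E+i0)$ exists for every $E\in\mathbb R$ if and only if $\alpha>1$.*
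* *(c) For $0<\beta<1$, estimate (1) holds on $\mathbb C_+$ if and only if*
$$\beta\le\min\{\alpha-1,\tfrac{d-2}2\}\quad\text{and}\quad(d,\alpha,\beta)\ne(3,\tfrac32,\tfrac12).$$
*This is also the exact range in which the boundary values are $\beta$-Hölder on $\mathbb R$.*

*For $d=2$ and $\alpha>1$:*

* *(d) $\|\mathcal R_\alpha(z)\|\le C\log\big(2+\operatorname{dist}(z,\tau)^{-1}\big)$.*

**Theorem C.**

* *(a) Suppose that all critical points of simple eigenvalues are nondegenerate, and that $\langle e,\nabla\mathcal E(k)e\rangle\ne0$ for every eigenvector $e$ of a multiple eigenvalue of $\mathcal E(k)$. Then (Q) holds, and $\tau$ is the set of critical values of simple eigenvalues.*
* *(b) For all $d$ and $L$, the assumptions of (a) hold on a $C^2$-open dense set of analytic symbols. They also hold in both cases of [BFS], and remain true if overtilted (type II) Weyl points are allowed.*
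* *(c) For every $\mathcal E$ and almost every $w\in\mathbb R^{2d}$, the symbol $\mathcal E+p_w\mathbf 1$ satisfies (Q), where $p_w(k)=\sum_{i=1}^d(w_i\cos k_i+w_{d+i}\sin k_i)$.*

In (b) we read the Morse hypothesis of [BFS] as applying to every simple eigenvalue, including one lying over a Weyl momentum, as the proof there requires. The perturbation in (c) preserves all crossings, however degenerate they are.

Thus the conditions $\alpha>\frac54$ and $\alpha>\frac{d+2}4$ are replaced by the optimal condition $\alpha>1$, for generic operators in every dimension $d\ge3$. Away from $\tau$, crossings of any kind require only $\alpha>\frac12$. We do not study pointwise Green function bounds, and Theorem B does not cover Weyl points of exactly critical tilt.

The main new step is Theorem 1 below. Its proof uses standard devices: block diagonalization, contour shifting, and dyadic rescaling. Lemma 4 is in the spirit of Krein's separation of eigenvalues of positive and negative type.

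## 2. The local theorem

Write $B_r\subset\mathbb R^d$ and $\mathbb B_r\subset\mathbb C^d$ for the balls of radius $r$ about $0$. A **family** on an open set $W\subset\mathbb C^d$ is a holomorphic map $A:W\to\mathbb C^{m\times m}$ that is Hermitian at real points. It is **$v$-fast** if its ordered eigenvalues satisfy $|\nabla\lambda_j|\ge v$ almost everywhere on $W\cap\mathbb R^d$.

For $f,g\in C_c^\infty(W\cap\mathbb R^d;\mathbb C^m)$ and $z\in\mathbb C_+$ put
$$F_A[f,g](z)=\int\langle f(k),(A(k)-z)^{-1}g(k)\rangle\,dk.$$
Let $|F|_0$ be the supremum of $|F|$ on $\mathbb C_+$. For $0<\beta<1$, let $|F|_\beta$ be the $\beta$-Hölder seminorm on $\mathbb C_+$. With $\|\cdot\|_s$ the norm of $H^s(\mathbb R^d)$, set
$$N_0(f)=\|f\|_0^{1/3}\|f\|_{3/4}^{2/3},\qquad N_\beta(f)=\|f\|_{1/2+\beta}\quad(0<\beta<1).$$

**Theorem 1.** *Fix $d,m\ge1$, $M,v>0$, $\beta\in[0,1)$, an open set $W\subset\mathbb C^d$ and a compact set $K\subset W\cap\mathbb R^d$. There is a constant $C$ such that*
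$$|F_A[f,g]|_\beta\le C\,N_\beta(f)N_\beta(g) \tag{$*$}$$
*for every $v$-fast $m\times m$ family on $W$ with $\|A\|\le M$, and all $f,g$ supported in $K$.*

The uniformity in $A$ is essential for the induction. We first collect four tools.

**Localization.** For a smooth matrix function $\chi$ one has $N_\beta(\chi f)\le C\|\chi\|_{C^2}N_\beta(f)$. Hence $(*)$ can be localized by a partition of unity $\sum\chi_i^2=1$. It is stable under direct sums, conjugation by unitaries bounded in $C^2$, fixed dilations, rigid motions, and the addition of real constants to $A$.

**Slicing.** Let $k=(x,y)$ be an orthogonal splitting. The Plancherel theorem and Hölder's inequality give
$$\int N_\beta(f(\cdot,y))^2\,dy\le N_\beta(f)^2.$$
So $(*)$ holds for $A$ if it holds, with a common constant, for almost all slices $A(\cdot,y)$.

**Block diagonalization.** Let $P(k)$ be a holomorphic projection that commutes with $A(k)$ and is orthogonal for real $k$. Suppose $\|P-P_0\|\le\frac12$ for a fixed orthogonal projection $P_0$. The Sz.-Nagy operator [K, Chapter I]
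$$U=\big(PP_0+(1-P)(1-P_0)\big)\big(1-(P-P_0)^2\big)^{-1/2} \tag{2}$$
is holomorphic, and unitary for real $k$. It satisfies $U^{-1}PU=P_0$ and $U^{\pm1}=1+O(\|P-P_0\|)$. Thus $U^{-1}AU$ is a direct sum of two families. If $A$ is $v$-fast, so are both blocks, because two Lipschitz functions have the same gradient almost everywhere on the set where they agree.

**Scaling.** Fix real functions $\varphi,\psi\in C_c^\infty(\mathbb R^n)$ with
$$\varphi=1\text{ on }B_1,\quad \operatorname{supp}\varphi\subset\overline{B_2},\quad \operatorname{supp}\psi\subset\{\tfrac12\le|x|\le2\},\quad \psi(x)^2=\varphi(x)^2-\varphi(2x)^2.$$
For $\chi\in\{\varphi,\psi\}$, $x_0\in\mathbb R^n$ and $0<r\le1$, put $f_r(x)=\chi(x)f(x_0+rx)$. If $A(x_0+rx)=b+r^pA_r(x)$ with $b$ real, then
$$\int\chi\Big(\frac{k-x_0}r\Big)^2\langle f,(A-z)^{-1}g\rangle\,dk=r^{n-p}F_{A_r}[f_r,g_r]\Big(\frac{z-b}{r^p}\Big). \tag{3}$$

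**Lemma 2.** *The following hold uniformly in $x_0$ and $r$.*

* *(a) If $0\le\theta\le\min\{s,n/2\}$, then $r^n\|f_r\|_s^2\le Cr^{2\theta}\|f\|_s^2$, except in the case $\theta=s=n/2$.*
* *(b) If $\chi=\psi$ and $0\le s<n/2$, then $\sum_{r=2^{-l},\,l\ge0}r^{n-2s}\|f_r\|_s^2\le C\|f\|_s^2$.*

*Proof.* Take $x_0=0$. Let $D=B_3$ in (a), and $D=\{\frac14<|x|<3\}$ in (b). Let $[\cdot]_{s,D}$ be the top-order Sobolev–Slobodeckij seminorm on $D$, taken to be $0$ when $s=0$. Rescaling the standard inequality $\|\chi u\|_s^2\le C(\|u\|_{L^2(D)}^2+[u]_{s,D}^2)$ gives
$$r^n\|f_r\|_s^2\le C\big(\|f\|_{L^2(rD)}^2+r^{2s}[f]_{s,rD}^2\big).$$
For $\theta<n/2$, part (a) follows from Hardy's inequality $\||x|^{-\theta}f\|_0\le C\|f\|_\theta$. For $\theta=n/2<s$ it follows from $H^s\subset L^\infty$. Part (b) follows from Hardy's inequality with $\theta=s$ and the bounded overlap of the annuli $rD$. ∎

## 3. One variable

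**Lemma 3.** *Let $A$ be a family on $\mathbb B_3\subset\mathbb C$ with $\|A\|\le M$, and with $A'\ge v>0$ on the real axis. Then $(*)$ holds for $f,g$ supported in $[-1,1]$, with $C=C(m,M,v,\beta)$.*

*Proof.* Put $G_z=(A-z)^{-1}$. There is $\eta_0=\eta_0(M,v)\in(0,\frac12)$ such that, for real $|x|\le2$ and $0<\eta\le\eta_0$,
$$\operatorname{Im}\big(A(x-i\eta)-z\big)\le-v\eta/2,\qquad \|A(x-i\eta)-A(x)\|\le C\eta.$$
The first inequality gives $\|G_z(x-i\eta)\|\le2/(v\eta)$. Combining this with the second and a Neumann series, we get
$$\|G_z(x-i\eta)\|\le C\big(\eta+\min_j|\lambda_j(x)-\operatorname{Re}z|\big)^{-1}.$$
By the min-max principle $\lambda_j'\ge v$ almost everywhere. Therefore
$$\int_{-2}^2\|G_z(x-i\eta)\|^2dx\le C/\eta. \tag{4}$$

Fix $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and set
$$K_z(t)=\int e^{-itx}\chi(x)G_z(x)\,dx.$$
The extension $\tilde\chi(x-i\eta)=\chi(x)-i\eta\chi'(x)-\frac12\eta^2\chi''(x)$ satisfies $\bar\partial\tilde\chi=O(\eta^2)$. For $p=1,2$ and $0<h\le\eta_0$, Stokes' formula on the strip $0<\eta<h$ gives
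$$\Big\|\int e^{-itx}\chi G_z^p\,dx\Big\|\le Ce^{-th}\int_{-2}^2\|G_z(x-ih)\|^pdx+C\int_0^he^{-t\eta}\eta^{2-p}d\eta. \tag{5}$$
With $p=1$ and $h=\eta_0$, this yields $\|K_z(t)\|\le C$ for $t\ge0$. The bound extends to $t<0$ because
$$\|K_z(t)-K_z(-t)^*\|\le\sum_j\int_{-2}^2\frac{2\operatorname{Im}z}{|\lambda_j(x)-z|^2}\,dx\le\frac{2\pi m}v.$$
With $p=2$ and $h=\eta_0/\langle t\rangle$, (4) and (5) yield $\|\partial_zK_z(t)\|\le C\langle t\rangle$. Hence, writing $\delta=|z-z'|$,
$$\|K_z(t)-K_{z'}(t)\|\le C\min\{1,\delta\langle t\rangle\}.$$

Now
$$F_A[f,g](z)=\frac1{2\pi}\iint\langle\hat f(\xi),K_z(\xi-\xi')\hat g(\xi')\rangle\,d\xi\,d\xi'.$$
For every $T>0$ we have $\|\hat f\|_{L^1}\le C(T^{1/2}\|f\|_0+T^{-1/4}\|f\|_{3/4})$. Optimizing in $T$ gives $\|\hat f\|_{L^1}\le CN_0(f)$, which proves the case $\beta=0$.

For $0<\beta<1$, use $\langle\xi-\xi'\rangle\le\langle\xi\rangle+\langle\xi'\rangle$ together with the Cauchy–Schwarz bounds
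$$\|\hat f\|_{L^1}\le CN_\beta(f),\qquad \int\min\{1,\delta\langle\xi\rangle\}|\hat f(\xi)|\,d\xi\le C\delta^\beta N_\beta(f).\qquad∎$$

The next lemma shows that, in a fast family, the right-moving and left-moving modes decouple with uniform bounds.

**Lemma 4.** *Let $J$ be a Hermitian matrix and $v>0$. There are $\varepsilon,\rho>0$ such that $(*)$ holds on $(-\rho,\rho)$, with a common constant, for all $v$-fast families on $\mathbb B_2\subset\mathbb C$ with $\|A(x)-xJ\|\le\varepsilon$.*

*Proof.* Take $\varepsilon\le v/8$, and suppose that such a family $A$ exists. By Rellich's theorem [K, Chapter II, §6],
$$A(x)=\sum_{j=1}^m\mu_j(x)Q_j(x)$$
in a complex neighbourhood of $(-2,2)$. Here $\mu_j$ and $Q_j$ are holomorphic. On the real axis the $\mu_j$ are real and the $Q_j$ are mutually orthogonal rank-one projections. We assume no uniform bounds on these objects or on the neighbourhood.

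Fastness and continuity give $|\mu_j'|\ge v$ on $(-2,2)$. Since $|\mu_j(0)|\le\varepsilon$, the numbers $\mu_j(1)$ and $\mu_j(-1)$ have opposite signs and modulus at least $7v/8$. In particular, every eigenvalue of $J$ has modulus at least $3v/4$.

Let $E$ be real with $|E|\le v/4$. On the circle $|x|=1$,
$$\|(xJ)^{-1}(A(x)-E-xJ)\|\le\tfrac12.$$
By homotopy and the argument principle, $\det(A(x)-E)$ has exactly $m$ zeros in $\mathbb B_1$, counted with multiplicity. Each of the $m$ factors $\mu_j-E$ vanishes in $(-1,1)$. Hence all these zeros are real.

Put $r_0=v/(8\|J\|)<1$. On $\mathbb B_{r_0}$ we have $\|A(x)\|\le v/4$. It follows that $A(x)$ has no real eigenvalue when $x\in\mathbb B_{r_0}$ is nonreal.

For such $x$, let $P(x)$ be the Riesz projection of $A(x)$ onto the eigenvalues $\mu$ with $\operatorname{Im}\mu\cdot\operatorname{Im}x>0$. It is holomorphic in both half-discs. Near any real point it equals $\sum_{\mu_j'>0}Q_j(x)$. So $P$ extends holomorphically to $\mathbb B_{r_0}$ and is orthogonal on the real axis.

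Let $P_0$ be the positive spectral projection of $J$. On the annulus $r_0/4<|x|<r_0$ we have $A(x)/x=J+O(\varepsilon)$. For small $\varepsilon$, the Riesz projection $\tilde P(x)$ of $A(x)/x$ for the right half-plane is holomorphic there, and $\tilde P=P_0+O(\varepsilon)$.

If $\varepsilon<vr_0/4$, then $\mu_j(x)$ has the sign of $\mu_j'$ for real $x\in(r_0/4,r_0)$. Thus $P=\tilde P$ on that interval, and hence on the whole annulus. The maximum principle now gives
$$\|P(x)-P_0\|\le C(J,v)\,\varepsilon\qquad(x\in\mathbb B_{r_0}).$$

By (2), $U^{-1}AU=A_+\oplus A_-=xJ+O(\varepsilon)$ on $\mathbb B_{r_0}$. For small $\varepsilon$, Cauchy's estimate gives $\pm A_\pm'\ge v/2$ on $(-r_0/2,r_0/2)$. Apply Lemma 3, after a fixed dilation, to $A_+(x)$ and $A_-(-x)$. This proves the claim with $\rho=r_0/6$. ∎

## 4. Proof of Theorem 1

We use induction on $m$, for all $d$ at once. Assume the theorem for all sizes less than $m$; for $m=1$ nothing is assumed. Write $T^\circ=T-m^{-1}(\operatorname{tr}T)\mathbf 1$, so that $\|T^\circ\|\le2\|T\|$.

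**Step 1.** *The theorem holds if in addition $\|A^\circ\|\ge a>0$ on $K$, with $C$ depending also on $a$.*

For $m=1$ this is vacuous. Otherwise, for each $k_0\in K$, two consecutive eigenvalues of $A(k_0)$ differ by at least $a/m$. Consider the Riesz projection onto the eigenvalues below this gap. By Cauchy's estimates it is holomorphic, and within $\frac12$ of its value at $k_0$, on a complex ball whose radius is independent of $A$ and $k_0$.

By (2), $A$ splits on this ball into two smaller, uniformly bounded, $v$-fast blocks. The induction hypothesis and localization finish the step.

**Step 2.** *Let $\ell$ be a linear family and $v>0$. There are $\varepsilon,\rho>0$ such that $(*)$ holds on $B_\rho$, with a common constant, for all $v$-fast families on $\mathbb B_8$ with $\|A-\ell\|\le\varepsilon$.*

By Cauchy's estimate, $\|dA(k)\xi-\ell(\xi)\|\le\varepsilon|\xi|$ for $k\in\mathbb B_7$. All slices below are taken at real $|y|\le1$ and are regarded as families on $\mathbb B_6$.

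Suppose first that $\ell(\xi)=c\mathbf 1$ for some real unit vector $\xi$ and some $c>0$. Then $\partial_\xi A\ge c/2$ for $\varepsilon\le c/2$. Slice along $\xi$ and apply Lemma 3.

Otherwise $\ell$ and $\ell^\circ$ have the same kernel in $\mathbb R^d$. Write $k=(x,y)$, with $y$ in this kernel and $x\in\mathbb R^n$ in its orthogonal complement. By Weyl's inequality, $|\nabla_y\lambda_j|\le\varepsilon$.

Take $\varepsilon\le v/2$. If $n=0$, no such family exists. If $n\ge1$, Fubini's theorem shows that almost every slice $A(\cdot,y)$ is $v/2$-fast. Each slice is within $\varepsilon$ of $\ell(x,0)$. So it suffices to treat a single slice, which we again call $A$. For $n=1$, Lemma 4 applies.

Let $n\ge2$. Choose $a>0$ with $\|\ell^\circ(x,0)\|\ge2a|x|$ for real $x$, and take $\varepsilon\le\min\{a/8,1/4\}$. Then
$$\|A^\circ(x)-A^\circ(x')\|\ge a|x-x'|\qquad(x,x'\in B_6).$$
Let $x_0$ minimize $\|A^\circ\|$ on $\overline{B_5}$, and let $\delta$ be the minimum. Since $\|A^\circ(0)\|\le2\varepsilon$, we have $\delta\le\frac12$ and $|x_0|\le4\varepsilon/a\le\frac12$. The triangle inequality gives
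$$\|A^\circ(x)\|\ge\max\{\delta,\tfrac a2|x-x_0|\}\qquad(x\in B_5). \tag{6}$$

If $\delta>0$, define $l_*$ by $2^{-l_*}\le\delta<2^{1-l_*}$. On $B_{1/2}$,
$$1=\sum_{0\le l<l_*}\psi\big(2^l(x-x_0)\big)^2+\varphi\big(2^{l_*}(x-x_0)\big)^2.$$
If $\delta=0$, take $l_*=\infty$ and omit the last term; the identity then holds for $x\ne x_0$.

For each scale $r=2^{-l}$ in this partition, put
$$A_r(x)=r^{-1}\big(A(x_0+rx)-m^{-1}\operatorname{tr}A(x_0)\big).$$
These families are $v/2$-fast on $\mathbb B_3$. They are uniformly bounded there, because $\|A_r(0)\|=\delta/r\le2$ and their derivatives are uniformly bounded. By (6), $\|A_r^\circ\|\ge a/4$ on $\operatorname{supp}\psi$. For $l=l_*$, (6) gives $\|A_r^\circ\|\ge1$ on $\operatorname{supp}\varphi$.

So Step 1 applies at every scale with one constant. By (3), for $f,g$ supported in $B_{1/2}$,
$$|F_A[f,g]|_\beta\le C\sum_r r^{n-1-\beta}N_\beta(f_r)N_\beta(g_r). \tag{7}$$

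If $0<\beta<1$, choose $\theta$ with $\frac{1+\beta}2<\theta<\min\{\frac12+\beta,1\}$. Since $n\ge2$, Lemma 2(a) bounds the terms of (7) by $Cr^{2\theta-1-\beta}N_\beta(f)N_\beta(g)$. These are summable.

If $\beta=0$, write
$$r^{n-1}N_0(f_r)^2=\big(r^n\|f_r\|_0^2\big)^{1/3}\big(r^{n-3/2}\|f_r\|_{3/4}^2\big)^{2/3}.$$
Since $\frac34<\frac n2$, Hölder's inequality and Lemma 2(b) give $\sum_rr^{n-1}N_0(f_r)^2\le CN_0(f)^2$. The single term containing $\varphi$ is covered by Lemma 2(a). The Cauchy–Schwarz inequality in (7) completes Step 2.

**Step 3.** *The general case.*

The differentials $dA(k_0)$, $k_0\in K$, lie in a fixed compact set of linear families. Cover it by finitely many sets
$$\{\ell:\ \sup\nolimits_{\mathbb B_8}\|\ell-\ell_i\|<\varepsilon_i/3\},$$
where $\varepsilon_i$ is the number that Step 2 assigns to $\ell_i$ and $v$. Put $\varepsilon_*=\min_i\varepsilon_i$.

By Cauchy's estimates there is $r>0$, independent of $A$ and $k_0$, such that the $v$-fast family
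$$\tilde A(x)=r^{-1}\big(A(k_0+rx)-m^{-1}\operatorname{tr}A(k_0)\big)$$
is defined on $\mathbb B_8$ and satisfies
$$\|\tilde A(x)-\tilde A(0)-dA(k_0)x\|\le\varepsilon_*/3,\qquad\|\tilde A\|\le2M/r.$$

If $\|\tilde A(0)\|\le\varepsilon_*/3$, Step 2 applies with one of the $\ell_i$. Otherwise $\|\tilde A^\circ(0)\|=\|\tilde A(0)\|>\varepsilon_*/3$, and Step 1 applies on a ball of fixed radius.

In both cases $(*)$ holds for $A$ on a ball about $k_0$, with radius and constant independent of $A$ and $k_0$. Localization completes the induction. ∎

## 5. Proof of Theorem A

**Reduction to blocks.** Near any $k_0\in\mathbb T^d$, repeated use of (2) splits $\mathcal E$ into blocks, one for each eigenvalue $E_0$ of $\mathcal E(k_0)$. The block at $(k_0,E_0)$ consists of a family $A$ and an analytic isometric frame $\Phi$ with
$$\mathcal E\Phi=\Phi(E_0+A),\qquad A(k_0)=0.$$
Cover $\mathbb T^d$ by finitely many such neighbourhoods, each as small as required below, and take a subordinate partition $\sum\chi^2=1$. For finitely supported $u,u'$ we obtain a finite sum
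$$\langle u,R(z)u'\rangle=\sum F_A[f,g](z-E_0),\qquad f=\chi\Phi^*\hat u,\quad g=\chi\Phi^*\hat u'. \tag{8}$$
Here $\|f\|_s\le C_s\|\langle X\rangle^su\|$ for $s\ge0$, and likewise for $g$. By density, it suffices to estimate (8).

**Proof of 1 ⇒ 2 and of the Hölder bound.** Let $I$ be a compact interval disjoint from $\tau$. (We show below that $\tau$ is finite, so each $E\notin\tau$ is interior to such an interval.)

If $(k_0,E_0)$ is slow, then $E_0\notin I$. On a small neighbourhood of $k_0$, the spectrum of $E_0+A$ then stays away from $I$. The corresponding term is bounded and Lipschitz for $\operatorname{Re}z\in I$, without any weight.

If $(k_0,E_0)$ is not slow, then $A$ is fast near $k_0$ and Theorem 1 applies. For $\beta>0$ this gives (1) with $\alpha=\frac12+\beta$, and hence for all larger $\alpha$.

If $u$ is supported in the shell $2^l\le\langle X\rangle<2^{l+1}$, then $N_0(f)\le C2^{l/2}\|u\|$. Applying $(*)$ with $\beta=0$ and summing over pairs of shells gives $|\langle u,R(z)u'\rangle|\le C\|u\|_{\mathcal B}\|u'\|_{\mathcal B}$.

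**Proof of 2 ⇒ 3.** This follows from $\|u\|_{\mathcal B}\le C_\alpha\|\langle X\rangle^\alpha u\|$ for $\alpha>\frac12$.

**Facts from subanalytic geometry.** Over a bounded box in $\mathbb R^d$, the set $\Omega$ and the functions $\lambda_j$ and $\nabla\lambda_j$ are definable in the o-minimal structure $\mathbb R_{\rm an}$. We use the following standard facts; see [DM] for the first three and [BDLS] for the last.

* Every point in the closure of a definable set is the limit of a definable curve in that set.
* A definable function on $(0,1)$ either vanishes near $0$ or is asymptotic to $ct^q$ as $t\downarrow0$, with $c\ne0$ and $q\in\mathbb Q$.
* For a nonempty definable set $S$, $\dim(\overline S\setminus S)<\dim S$.
* A definable Lipschitz function has finitely many Clarke critical values.

At a slow point, $0$ lies in the Clarke subdifferential of the corresponding $\lambda_j$. So $\tau$ is finite.

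**Proof of 3 ⇒ 1.** Let $E\in\tau$. The first two facts provide an index $j$, a curve $k_t\in\Omega$ and numbers $a,b>0$ such that, as $t\downarrow0$,
$$\lambda_j(k_t)\to E,\qquad|\nabla\lambda_j(k_t)|\le t^a,$$
and every eigenvalue of $\mathcal E(k_t)$ different from $\lambda_j(k_t)$ is at distance at least $t^b$ from it.

On the complex ball $|k-k_t|<ct^b$, the associated Riesz projection $P(k)$ is holomorphic and within $\frac12$ of $P(k_t)$. Put $\lambda=\operatorname{tr}(\mathcal EP)/\operatorname{tr}P$, a uniformly bounded holomorphic function. Since $k_t\in\Omega$, we have $\lambda=\lambda_j$ and $\mathcal EP=\lambda P$ at real points near $k_t$. The latter identity therefore holds on the whole ball.

Let $\delta=t^{a+2b}$. Cauchy's estimates give
$$|\lambda(k)-\lambda(k_t)|\le2t^a\delta+C\delta^2t^{-2b}\le Ct^a\delta\qquad(|k-k_t|\le2\delta).$$
Choose a unit vector $e\in\operatorname{ran}P(k_t)$ and set
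$$\hat u(k)=\varphi\big((k-k_t)/\delta\big)P(k)e,\qquad z_t=\lambda(k_t)+it^a\delta.$$
Then $\|\langle X\rangle^\alpha u\|^2\le C\delta^{d-2\alpha}$ and $\operatorname{Im}\langle u,R(z_t)u\rangle\ge c\,\delta^{d-1}t^{-a}$. Hence
$$\|\mathcal R_\alpha(z_t)\|\ge c\,t^{(2\alpha-1)(a+2b)-a}.$$
This is unbounded as $t\downarrow0$ when $\alpha>\frac12$ is close enough to $\frac12$. Since $z_t\to E$, statement 3 fails. ∎

## 6. Proof of Theorem B

**Upper bounds.** Consider (8). By Theorem 1, the blocks at points that are not slow satisfy all the required bounds on the whole of $\mathbb C_+$.

Let $A$ be the block at a quadratic slow point $(k_0,E_0)$. The upper bound on the velocities gives $\|A(k)\|\le C|k-k_0|^2$ for real $k$. So $dA(k_0)=0$, and the same bound holds for complex $k$.

For a small dyadic $r_0$ and all $r\le r_0$, the families $A_r(x)=r^{-2}A(k_0+rx)$ are therefore uniformly bounded on $W=\{x\in\mathbb C^d:\frac14<|x|<3\}$. By the lower bound on the velocities, they are $v$-fast there with a common $v$.

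Let $f,g$ be supported in $|k-k_0|<r_0$. By (3),
$$F_A[f,g]=\sum_{r=2^{-l}\le r_0}T_r,\qquad T_r(z)=r^{d-2}F_{A_r}[f_r,g_r](z/r^2).$$
Theorem 1 gives
$$|T_r|_\gamma\le C_\gamma\, r^{d-2-2\gamma}N_\gamma(f_r)N_\gamma(g_r)\qquad(0\le\gamma<1). \tag{9}$$

Let $0\le\beta<\min\{1,\frac{d-2}2\}$. Use $N_\beta\le\|\cdot\|_{1+\beta}$ and Lemma 2(b) with $s=1+\beta<d/2$. Summing (9) gives
$$|F_A[f,g]|_\beta\le C\|f\|_{1+\beta}\|g\|_{1+\beta}.$$
This proves sufficiency in (a), (b) and (c), except for the case $d=3$, $\beta=\frac12$, $\alpha>\frac32$.

In that case, and in (d), we have $\alpha>d/2$. Lemma 2(a) then gives $\|f_r\|_\alpha\le C\|f\|_\alpha$. Normalize $\|f\|_\alpha=\|g\|_\alpha=1$.

For $d=3$, use (9) with $\gamma=0$ and $\gamma=\frac34$. With $h=|z-z'|$,
$$\sum_r|T_r(z)-T_r(z')|\le C\sum_r r\min\{1,(h/r^2)^{3/4}\}\le Ch^{1/2}.$$

For $d=2$, (9) gives $|T_r(z)|\le C$. When $r^2\le c|z|$, we also have $\|(A-z)^{-1}\|\le2/|z|$ on the annulus of scale $r$, so $|T_r(z)|\le Cr^2/|z|$. The sum is therefore at most $C\log(2+|z|^{-1})$. This proves (d).

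**Necessity.** This part does not use (Q). Each assertion for a given $\alpha$ implies the same assertion for larger $\alpha$, so we may assume $\alpha\ge0$.

Let $E_0=\min\operatorname{spec}H=\lambda_1(k_0)$, and let $A,\Phi$ be the block at $(k_0,E_0)$. Since $A\ge0$ and $A(k_0)=0$, we have $A(k)=O(|k-k_0|^2)$. So there is $\kappa>0$ such that, for small $\epsilon>0$,
$$0\le A\le\epsilon/2\quad\text{on}\quad S_\epsilon=\{|k-k_0|\le2\kappa\sqrt\epsilon\}.$$
The operator $D_\epsilon=R(E_0-\epsilon)-R(E_0-2\epsilon)$ has a nonnegative symbol. Therefore
$$\langle u,D_\epsilon u\rangle\ge\frac c\epsilon\int_{S_\epsilon}|\Phi^*\hat u|^2dk\qquad\text{for all }u. \tag{10}$$

Take a unit vector $e$ and put $\hat u_\epsilon=\varphi\big((k-k_0)/(\kappa\sqrt\epsilon)\big)\Phi(k)e$. Then $\|\langle X\rangle^\alpha u_\epsilon\|^2\le C\epsilon^{d/2-\alpha}$, and (10) gives
$$\|\mathcal R_\alpha(E_0-\epsilon)-\mathcal R_\alpha(E_0-2\epsilon)\|\ge c\,\epsilon^{\alpha-1}.$$
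Estimates on $\mathbb C_+$ extend by continuity to these real energies. Thus $\alpha\ge1$ is necessary in (a), and $\beta\le\alpha-1$ is necessary in (c).

For $0\le\mu\le\epsilon/2$,
$$\operatorname{Im}\Big(\frac1{\mu-i\epsilon}-\frac1{\mu-2i\epsilon}\Big)\ge\frac1{4\epsilon}.$$
Testing on $u_\epsilon$ gives $\|\mathcal R_\alpha(E_0+i\epsilon)-\mathcal R_\alpha(E_0+2i\epsilon)\|\ge c\,\epsilon^{\alpha-1}$. So there is no norm limit at $E_0$ when $\alpha\le1$. This proves necessity in (b).

Finally, suppose the $\beta$-Hölder estimate holds, on $\mathbb C_+$ or on $\mathbb R$. For finitely supported $u$, (10) gives
$$\epsilon^{-d/2}\int_{S_\epsilon}|\Phi^*\hat u|^2dk\le C\epsilon^{\beta-\frac{d-2}2}\|\langle X\rangle^\alpha u\|^2.$$
As $\epsilon\downarrow0$, the left side tends to a positive multiple of $|\Phi(k_0)^*\hat u(k_0)|^2$. Hence $\beta\le\frac{d-2}2$. If equality holds, then evaluation at $k_0$ is bounded on $H^\alpha(\mathbb T^d)$, which forces $\alpha>d/2$. This excludes $(d,\alpha,\beta)=(3,\frac32,\frac12)$. ∎

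## 7. Proof of Theorem C

**(a)** On $\Omega$ we have $\nabla\lambda_j=\langle e,\nabla\mathcal E\,e\rangle$ for every unit eigenvector $e$ of $\lambda_j$. By compactness of the unit sphere, every slow point carries a unit eigenvector with $\langle e,\nabla\mathcal E\,e\rangle=0$. By assumption its eigenvalue is simple. The point is therefore a nondegenerate critical point of a simple eigenvalue, and so it is quadratic. Conversely, every critical point of a simple eigenvalue is slow.

**(b)** For the block at $(k_0,E_0)$ we have $dA(k_0)=\Phi(k_0)^*\,d\mathcal E(k_0)\,\Phi(k_0)$. Let $\mathcal N$ be the orthogonal complement of the range of $dA(k_0)$ in the Hermitian matrices, for the trace inner product. The eigenvector $\Phi(k_0)e$ has zero velocity exactly when $ee^*\in\mathcal N$.

Berkolaiko and Zelenko [BZ] prove that their *generalized Morse families* are open and dense in $C^2$. For such a family, critical points of simple eigenvalues are nondegenerate. At a multiple eigenvalue, $\mathcal N$ either contains no nonzero positive semidefinite matrix, or is spanned by a positive definite one. In neither case does it contain a rank-one matrix $ee^*$. Since analytic symbols are $C^2$-dense, this proves the first assertion.

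At a Weyl point in $d=3$, write $A=h_0\mathbf 1+h\cdot\sigma$, with $\sigma$ the Pauli matrices and $Dh(k_0)$ invertible. The velocities of unit eigenvectors are
$$\nabla h_0(k_0)+Dh(k_0)^T\nu,\qquad\nu\in\mathbb S^2.$$
They are all nonzero exactly when the tilt $|Dh(k_0)^{-T}\nabla h_0(k_0)|$ differs from $1$. The hypothesis of [BFS] is that the tilt is less than $1$, and type II means that it is greater than $1$. When there are no crossings, the second assumption of (a) is vacuous.

**(c)** Adding $p_w\mathbf 1$ leaves $\Omega$ unchanged and replaces $\lambda_j$ by $\lambda_j+p_w$. For each $k$, the linear map $w\mapsto\nabla p_w(k)$ is onto $\mathbb R^d$.

The set $\Gamma_j=\{(k,\nabla\lambda_j(k)):k\in\Omega\}$ is definable of dimension $d$. So $\overline{\Gamma_j}\setminus\Gamma_j$ has dimension less than $d$. The set
$$\{(k,w):\ (k,-\nabla p_w(k))\in\overline{\Gamma_j}\setminus\Gamma_j\}$$
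fibres over it with $d$-dimensional fibres, and hence has dimension less than $2d$. Its projection to the variable $w\in\mathbb R^{2d}$ is therefore a null set. For $w$ outside these null sets, every slow point of $\mathcal E+p_w\mathbf 1$ lies over $\Omega$.

The map $(k,w)\mapsto\nabla(\lambda_j+p_w)(k)$ is a submersion on $\Omega\times\mathbb R^{2d}$. By parametric transversality, for almost every $w$ all the functions $\lambda_j+p_w$ are Morse on $\Omega$. Eigenvalues that agree at a point of $\Omega$ agree near it. Hence every slow point is quadratic. ∎
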